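\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}

\title{Goodness-of-fit and Phi-divergences under $k$-wise independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Summary:} We observe $n$ draws from a distribution on $S$ symbols and assume only that any $k$ of them are independent. For testing uniformity at $\ell_1$ distance $\varepsilon$ with $k=2$ or $k=3$, we show that the minimax sum of error probabilities is $(1+o(1))\min\{1,S/(n\varepsilon^2)\}$. Testing is then as hard as learning the whole distribution, and the familiar sample size $\sqrt S/\varepsilon^2$ suffices exactly when $k\ge4$. For estimating the entropy, the $\Phi$-divergences of order $s\in(0,1]$ and the $\ell_1$ distance from uniformity, we determine the minimax risk up to constants for every $k\ge2$. The effective sample size, which is $n\log S$ for independent data, becomes $n\min\{k,\log S\}$. Hence $o(S)$ observations suffice if and only if $k\to\infty$, and the sample size $S/\log S$ of Valiant and Valiant is attainable if and only if $k$ is at least of order $\log S$.
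\end{abstract}

\section{Introduction}

In data stream algorithms and in derandomized Monte Carlo methods, samples are produced from a short random seed \cite{AMS,CG,Joffe}. Such samples are not independent. What can be guaranteed is that any $k$ observations are independent, for a small $k$. For estimating a mean this does no harm, since the variance of an average involves only pairs. Inference about a distribution on a large alphabet is different. There the best procedures need fewer observations than there are symbols, and they take their information from coincidences between observations. In this paper we determine how much independence this requires.

Let $p$ be a distribution on $\{1,\dots,S\}$ and let $\bar p$ be the uniform one. For $k\ge2$ let $\I_{n,k}(p)$ be the set of all laws of $(X_1,\dots,X_n)$ under which any $k$ or fewer observations are i.i.d.\ with distribution $p$. Nothing else is known about the joint law. We consider the testing problem
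\begin{equation}\label{eq:test}
\mathcal H_0:\ p=\bar p\qquad\text{versus}\qquad \mathcal H_1:\ \|p-\bar p\|_1\ge\varepsilon,
\end{equation}
and the estimation of a functional $F(p)$, with minimax risk
\[
\mathcal R_{n,k}(F)=\inf_{\widehat F}\ \sup_p\ \sup_{P\in\I_{n,k}(p)}\E_P|\widehat F-F(p)|.
\]
Both problems become easier when $n$ or $k$ increases, and $k\ge n$ is the i.i.d.\ case.

That case is well understood. Paninski \cite{Paninski} showed that \eqref{eq:test} needs of order $\sqrt S/\varepsilon^2$ observations, whereas estimating $p$ needs $S/\varepsilon^2$. Valiant and Valiant \cite{VV1,VV2} discovered that the entropy and the distance $\|p-\bar p\|_1$ can be estimated to constant accuracy from $S/\log S$ observations, and that this order is optimal. The minimax rates were found by Wu and Yang \cite{WY} and by Jiao et al.\ \cite{JVHW,JHW}. There are extensions to Markov chains \cite{Han} and to independent but non-identically distributed data \cite{Garg}.

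For $k$-wise independent samples two facts follow at once from the usual proofs. The error bounds for the empirical distribution use only pairs. The analysis of the collision test of Goldreich and Ron \cite{GR} by Diakonikolas et al.\ \cite{DGPP} uses only quadruples. Beyond this we have not found the question treated in the literature. In particular, we know of no lower bounds other than the i.i.d.\ ones, and of no entropy estimator shown to work with $o(S)$ observations under limited independence. This leaves a gap between $\sqrt S$ and $S$ for testing with $k\le3$, and between $S/\log S$ and $S$ for estimation. We close both gaps.
\begin{enumerate}
\item[(i)] For $k=2,3$ we find the exact asymptotic minimax error in \eqref{eq:test}. The required sample size has order $S/\varepsilon^2$.
\item[(ii)] For every $k\ge2$ we find the minimax rates for the entropy, a family of $\Phi$-divergences and the $\ell_1$ distance. The logarithmic gain of the i.i.d.\ theory is replaced by the factor $\min\{k,\log S\}$.
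\item[(iii)] Two priors on $p$ which match $O(k)$ moments locally can produce \emph{identical} laws of a $k$-wise independent sample, however large $S$ is.
\end{enumerate}

Several of the ideas we use are due to others. Polynomial approximation near a singularity, with moment matching as its dual, goes back to \cite{LNS,CL} and was developed for large alphabets in \cite{WY,JVHW,JHW}. The link between $k$-wise independent bits and the moment problem is used in \cite{BGP}. Small corrections which restore exact $k$-wise independence appear in \cite{AGM,OZ}. Smoothing an indicator and expanding it in a Taylor series, in order to work under limited independence, is a device of \cite{KNW}.

Section~\ref{sec:test} treats the testing problem. Section~\ref{sec:tools} presents our tools for lower and upper bounds, which are applied to $\Phi$-divergences and the $\ell_1$ distance in Section~\ref{sec:appl}. After a discussion in Section~\ref{sec:disc}, all proofs are given in Section~\ref{sec:proofs}.

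\section{Tests of uniformity}\label{sec:test}

\subsection{The minimax error}

Let $\mathcal E_{n,k}(\varepsilon)$ be the infimum, over all randomized tests for \eqref{eq:test}, of the largest type 1 error plus the largest type 2 error. Both are taken over all $k$-wise independent laws with the respective marginals.

\begin{theorem}\label{th:test}
Let $k\in\{2,3\}$. As $S\to\infty$ and $\varepsilon\to0$ we have, uniformly in $n\ge1$,
\[
\mathcal E_{n,k}(\varepsilon)=(1+o(1))\min\Bigl\{1,\frac{S}{n\varepsilon^2}\Bigr\}.
\]
\end{theorem}

The bound is attained by the $\ell_1$ distance of the empirical distribution from $\bar p$, calibrated by Markov's inequality. The threshold between $k=3$ and $k=4$ is sharp. Indeed, the number of collisions has the same mean and variance under four-wise independence as under independence, so by \cite{DGPP,Paninski} the required sample size has order $\sqrt S/\varepsilon^2$ for every $k\ge4$.

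\subsection{Smooth densities}

The same loss occurs in nonparametric testing.

\begin{corollary}\label{cor:holder}
Let $k\in\{2,3\}$ and $0<\beta\le1$. Consider $k$-wise independent observations from a density $g$ on $\mathbb R/\mathbb Z$ with $|g(x)-g(y)|\le|x-y|^\beta$. The smallest $n$ for which $g=1$ can be tested against $\|g-1\|_1\ge\varepsilon$ with error sum at most $1/2$ has order $\varepsilon^{-2-1/\beta}$ as $\varepsilon\to0$.
\end{corollary}

Thus Ingster's separation rate $n^{-2\beta/(4\beta+1)}$ \cite{Ingster} deteriorates to the estimation rate $n^{-\beta/(2\beta+1)}$.

\section{Tools for additive functionals}\label{sec:tools}

\subsection{Samples which carry no information}

Write $B_u$ for the binomial distribution with parameters $m$ and $u$. Its probabilities are polynomials of degree $m$ in $u$. If only $k$ moments have to be preserved, the degree can locally be lowered to $O(k)$.

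\begin{theorem}[Polynomial substitutes for the binomial law]\label{th:poly}
There is an absolute constant $C_0\in\mathbb N$ with the following property. Let $m\ge0$ and $k\ge1$ be integers, and let $0\le a<b\le1/2$ satisfy $m(\sqrt b-\sqrt a)^2\le k$. Then there are probability distributions $Q_u$, $u\in[a,b]$, on $\{0,\dots,m\}$ such that
\begin{enumerate}
\item[(a)] $Q_u$ and $B_u$ have the same first $k$ moments;
\item[(b)] $u\mapsto Q_u(x)$ is a polynomial of degree at most $C_0k$ for every $x$;
\item[(c)] $\sum_x|Q_u(x)-B_u(x)|\le e^{-k}$.
\end{enumerate}
\end{theorem}

To pass from one symbol to the whole alphabet we use stick breaking. Let $J=\lfloor S/4\rfloor$ and $0\le\mu\le2$. For $U\in[0,S/4]^J$ put
\begin{equation}\label{eq:stick}
u_j=\frac{U_j}{S-(j-1)\mu},\qquad p^U_j=u_j\prod_{i<j}(1-u_i)\qquad(j\le J),
\end{equation}
and let $p^U$ spread its remaining mass evenly over the symbols $j>J$.

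\begin{theorem}[Indistinguishable priors]\label{th:priors}
Let $\nu_+$ and $\nu_-$ be probability measures on $[x_0,x_1]\subset[0,S/4]$ with the same first $C_0k$ moments and common mean $\mu\le2$. Suppose that $2n(\sqrt{x_1}-\sqrt{x_0})^2\le kS$. Then there are laws $P_U\in\I_{n,k}(p^U)$, $U\in[x_0,x_1]^J$, such that
\[
\int P_U\,\nu_+^{J}(dU)=\int P_U\,\nu_-^{J}(dU).
\]
Moreover, $P_U$ is within total variation distance $Se^{-k}$ of the law of an i.i.d.\ sample from $p^U$.
\end{theorem}

For independent data, moment matching leaves a small discrepancy at each symbol. These discrepancies add up, and this is why $\log S$ moments must be matched. In Theorem~\ref{th:priors} there is no discrepancy at all.

\subsection{Estimators with polynomial substitutes}

Set $\psi_s(x)=-x^s/(s(1-s))$ for $0<s<1$ and $\psi_1(x)=x\log x$, so that $\psi_s''(x)=x^{s-2}$. From now on $c$ and $C$ are positive constants which depend at most on $s$ and may change from line to line.

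\begin{theorem}[Upper bound]\label{th:upper}
There is a constant $C_1$, depending only on $s$, such that the following holds for $m=\lfloor n/2\rfloor$ and all integers $2\le L\le\min\{m,k/C_1\}$. For each $j\le S$ let either
\[
f_j=\psi_s,\quad\delta_j=L^{-s},\qquad\text{or}\qquad f_j(x)=|x-z_j|,\quad\delta_j=\sqrt{z_j/L}+1/L
\]
with known $z_j\ge0$. Then there is an estimator $Y$ such that for all $p$ and all $P\in\I_{n,k}(p)$
\begin{equation}\label{eq:upper}
\E_P\Bigl|Y-\sum_jf_j(mp_j)\Bigr|\le C\Bigl(1+\sum_j\delta_j\Bigr)+C^L\Bigl(\sum_j\delta_j^2\Bigr)^{1/2}+\sqrt{m\Var(w_{X_1})},
\end{equation}
where $w_j=f_j'(mp_j)$ is the right derivative if $mp_j\ge1$, and $w_j=0$ otherwise.
\end{theorem}

As in \cite{WY,JVHW}, one half of the sample chooses between a polynomial estimator and a plug-in estimator, both computed from the other half. In our model the two halves are dependent, so the choice may be correlated with the large fluctuations of the polynomial. We therefore make the choice with a smooth weight. For each fixed $p$ the resulting estimator is close in $L^1$ to a polynomial of degree at most $k/2$.

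\section{Application}\label{sec:appl}

Throughout this section let
\[
\kappa=\min\{k,\log S\}.
\]
We write $\asymp$ for equality up to positive factors which depend at most on $s$.

\subsection{$\Phi$-divergences and entropy}

The divergences of Cressie and Read \cite{CR} between $p$ and $\bar p$ are
\[
D_s(p)=\frac{1-S^{s-1}\sum_jp_j^s}{s(1-s)}\quad(0<s<1),\qquad D_1(p)=\log S+\sum_jp_j\log p_j .
\]
Here $D_{1/2}$ is a multiple of the squared Hellinger distance, and estimating $D_1$ is the same as estimating the Shannon entropy.

\begin{theorem}\label{th:phi}
Fix $s\in(0,1]$. For all $S\ge S_0(s)$, $k\ge2$ and $n\ge S/\kappa$,
\[
\mathcal R_{n,k}(D_s)\asymp\Bigl(\frac{S}{n\kappa}\Bigr)^{s}+\frac{1}{\sqrt n}\quad(s<1),\qquad
\mathcal R_{n,k}(D_1)\asymp\frac{S}{n\kappa}+\frac{\log S}{\sqrt n}.
\]
\end{theorem}

By monotonicity the risk is bounded away from $0$ for $n<S/\kappa$. Hence, for $\varepsilon$ below a small constant, the number of observations needed to estimate the entropy with error $\varepsilon$ has order
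\[
\frac{S}{\varepsilon\min\{k,\log S\}}+\frac{\log^2S}{\varepsilon^2}.
\]
For $k\ge n$ this is the result of Wu and Yang \cite{WY}.

\subsection{The $\ell_1$ distance}

For a known distribution $q$ let $V_q(p)=\|p-q\|_1$.

\begin{theorem}\label{th:l1}
For all $S\ge S_0$, $k\ge2$ and $n\ge S/\kappa$,
\[
\mathcal R_{n,k}(V_{\bar p})\asymp\sup_q\mathcal R_{n,k}(V_q)\asymp\sqrt{\frac{S}{n\kappa}} .
\]
\end{theorem}

\section{Discussion}\label{sec:disc}

Testing an exact null hypothesis and estimating the distance from it react differently to limited independence. The order of the sample size for testing changes only once, between $k=3$ and $k=4$. For estimation the gain is proportional to $k$ until $k$ reaches $\log S$, and there it stops. If $p$ is the law of a function of $b$ random bits, the standard construction from polynomials over a finite field \cite{Joffe} therefore gives the i.i.d.\ estimation rates from a seed of $O((b+\log n)\log S)$ bits.

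Our lower bounds concern the worst $k$-wise independent law, and a particular generator may do better. We have not determined the sharp constants in Theorems~\ref{th:phi} and \ref{th:l1}, nor the exact limiting testing error for fixed $k\ge4$.

\section{Proofs}\label{sec:proofs}

Write $(x)_i=x(x-1)\cdots(x-i+1)$. A polynomial of degree at most $k$ in the indicators $\one\{X_i=j\}$ has the same expectation under every law in $\I_{n,k}(p)$. We use this throughout. We also use that, by Bernstein's inequality, a binomial variable $N$ with mean $\lambda$ satisfies
\begin{equation}\label{eq:mom}
\|N-\lambda\|_{2r}\le C(\sqrt{r\lambda}+r)\qquad(r\in\mathbb N).
\end{equation}
For Jackson's theorem, the Jackson kernel and the growth of a polynomial off an interval we refer to \cite{DL}.

Call $\xi\in\{-1,0,1\}^S$ balanced if it has $\lfloor S/2\rfloor$ entries of each sign, and put $\omega=2\lfloor S/2\rfloor/S$.

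\begin{lemma}\label{lem:three}
Let $S\ge3$, let $a,\lambda$ be positive integers with $\sqrt\lambda\le a\le\lambda$, and let $n=S\lambda$. Put $\pi=(1-1/S)(\lambda-1/S)/(\omega a^2)$. Then $\pi+n^{-2}\le\lambda/a^2\le1$. Choose counts $N_1,\dots,N_S$ as follows:
\begin{itemize}
\item with probability $n^{-2}$, one uniformly chosen symbol has count $n$;
\item with probability $\pi$, $N_j=\lambda+a\xi_j$ for a uniformly chosen balanced $\xi$;
\item otherwise $N_j=\lambda$ for all $j$.
\end{itemize}
A uniformly random sequence with these counts has a law in $\I_{n,3}(\bar p)$.
\end{lemma}

\begin{proof}
The inequality follows from $\omega\ge1-1/S$ and $n^2\ge Sa^2$. The law is invariant under permutations of positions and of symbols. So the law of any three observations is determined by
\[
P(X_1=X_2)=S\,\E(N_1)_2/(n)_2\quad\text{and}\quad P(X_1=X_2=X_3)=S\,\E(N_1)_3/(n)_3 .
\]
It suffices to check that $N_1$ has the first three moments of $\mathrm{Bin}(n,1/S)$. Its mean is $\lambda$. Its variance is $S^{-1}(1-1/S)+\pi\omega a^2=\lambda(1-1/S)$. Only the first case contributes to the third central moment, which is $\lambda(1-1/S)(1-2/S)$. These are the binomial values.
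\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:test}]
Let $\hat p$ be the empirical distribution and $\eta=S^{-1/3}$. Reject if $\|\hat p-\bar p\|_1\ge(1-\eta)\varepsilon$. Under $\mathcal H_0$, pairwise independence gives $\E\|\hat p-\bar p\|_1^2\le S\,\E\|\hat p-\bar p\|_2^2\le S/n$. Under $\mathcal H_1$,
\[
\|\hat p-\bar p\|_1\ge\sum_j\operatorname{sign}(p_j-1/S)(\hat p_j-1/S),
\]
and the right side has mean at least $\varepsilon$ and variance at most $1/n$. The error sum is thus at most $S(n\varepsilon^2)^{-1}\{(1-\eta)^{-2}+\eta\}$. Together with $\mathcal E_{n,k}\le1$ this proves the upper bound.

For the lower bound set $r=\lfloor\omega/\varepsilon\rfloor$, $a=\max\{r,\lceil n/(Sr)\rceil\}$ and $\lambda=ar$. Then $\sqrt\lambda\le a\le\lambda$ and $S\lambda\ge n$, so it suffices to consider samples of size $S\lambda$. Under $\mathcal H_0$ use the law of Lemma~\ref{lem:three}.

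For balanced $\xi$ let $p^\xi_j=(r+\xi_j)/(Sr)$. Then $\|p^\xi-\bar p\|_1=\omega/r\ge\varepsilon$. Apply Lemma~\ref{lem:three} with $(Sr,a,a)$ in place of $(S,a,\lambda)$, and merge the $Sr$ symbols into groups of sizes $r+\xi_j$. This gives a three-wise independent sample from $p^\xi$. With probability at least $1-1/a$ it is a uniformly random sequence with counts $\lambda+a\xi_j$.

Hence the null law and the average of these alternatives over $\xi$ have a common component of mass $\min\{\pi,1-1/a\}$. This mass bounds the error sum of every test from below. Finally, $a\ge r\to\infty$ and
\[
\pi=(1+o(1))\frac ra=(1+o(1))\min\Bigl\{1,\frac S{n\varepsilon^2}\Bigr\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
Group the data into $S=\lceil(2/\varepsilon)^{1/\beta}\rceil$ equal cells. Under the alternative the cell probabilities are at distance at least $\varepsilon-S^{-\beta}\ge\varepsilon/2$ from $\bar p$. So Theorem~\ref{th:test} gives the upper bound.

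For the lower bound use the preceding construction with $a=r=\lfloor1/(2\varepsilon)\rfloor$ and $S=\lfloor(r/2)^{1/\beta}\rfloor$. Replace each observed symbol $j$, independently, by a draw from the symmetric triangular density on $[(j-1)/S,(j+1)/S]$. This preserves three-wise independence. It turns $\bar p$ into the density $1$, and $p^\xi$ into the piecewise linear density $g$ with $g(j/S)=1+\xi_j/r$. We have
\[
|g(x)-g(y)|\le\frac2r\min\{1,S|x-y|\}\le|x-y|^\beta,\qquad\|g-1\|_1\ge\frac1{2r}\ge\varepsilon .
\]
The minimax error sum tends to $1$ for $n\le Sr^2$, and $Sr^2$ has order $\varepsilon^{-2-1/\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poly}]
Put $L=C_0k$, where $C_0\ge32$ is chosen at the end. If $m\le32k$, take $Q_u=B_u$. Otherwise we first enlarge the interval.
\begin{itemize}
\item Case I: $mb\le16k$. Replace $[a,b]$ by $[0,16k/m]$.
\item Case II: $mb>16k$. Since $b-a\le2\sqrt{bk/m}$, we may replace $a$ by $b-2\sqrt{bk/m}\ge b/2$.
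\end{itemize}
Let $\sigma=\sqrt{mbk}$. In both cases $b\le1/2$, $4k\le\sigma\le mb/4$ and $m(b-a)\le4\sigma$.

\emph{1. Truncation.} Write $u=a+t(b-a)$ and $B_u=\sum_i\beta_it^i$, where the $\beta_i$ are signed measures. Let $\|\beta\|_*^2=\sum_x|\beta(x)|^2/B_b(x)$. For complex $t$ with $|t|=2$ we have $|u-b|\le12\sigma/m$, and therefore
\[
\|B_u\|_*^2=\Bigl(1+\frac{|u-b|^2}{b(1-b)}\Bigr)^m\le e^{288k}.
\]
Cauchy's estimate gives $\|\beta_i\|_*\le e^{144k}2^{-i}$. So the nonnegative measure $\zeta=\sum_{i\ge L}|\beta_i|$ satisfies
\begin{equation}\label{eq:zeta}
\sum_x\zeta(x)\le\|\zeta\|_*\le C^k2^{-L}.
\end{equation}

\emph{2. Moving the error to the center.} Let $h=\lfloor\sigma/(k+1)\rfloor\ge\sigma/(3k)$, and let $T$ consist of $(k+1)h$ consecutive integers starting at $\lfloor mb\rfloor$. All $y\in T$ satisfy $|y-mb|\le\sigma$ and $0<y<m$. Split $T$ into $h$ arithmetic progressions of step $h$ and length $k+1$. Let $\ell_y$ be the Lagrange basis polynomial of $y$ within its progression, and define
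\[
\tilde\zeta(y)=\frac1h\sum_x\zeta(x)\ell_y(x)\quad(y\in T),\qquad\tilde\zeta(y)=0\quad(y\notin T).
\]
By the interpolation formula, $\zeta$ and $\tilde\zeta$ have the same moments of orders $0,\dots,k$. Since $i!\,(k-i)!\ge(k/2e)^k$,
\[
|\ell_y(x)|\le\frac{(|x-mb|+\sigma)^k}{h^k(k/2e)^k}\le C^k\Bigl(1+\frac{|x-mb|}\sigma\Bigr)^k .
\]
By \eqref{eq:mom}, the norm of $\ell_y$ in $L^2(B_b)$ is at most $C^k$. The Cauchy--Schwarz inequality and \eqref{eq:zeta} now give
\begin{equation}\label{eq:zetatilde}
|\tilde\zeta(y)|\le C^k2^{-L}/\sigma .
\end{equation}

\emph{3. Definition of $Q_u$.} For $0\le t\le1$ set
\[
Q_u=\sum_{i<L}\beta_it^i+t^L(\zeta-\tilde\zeta).
\]
Then (b) is clear. The moments of $B_u$ of order at most $k$ are polynomials of degree at most $k$ in $t$. Hence these moments vanish for every $\beta_i$ with $i>k$. This proves (a) and shows that $Q_u$ has total mass one. Moreover,
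\begin{equation}\label{eq:Qbounds}
Q_u\ge B_u-t^L|\tilde\zeta|,\qquad|Q_u-B_u|\le2\zeta+|\tilde\zeta|.
\end{equation}

\emph{4. Positivity.} Let $y\in T$. Use the standard Stirling lower bound for binomial coefficients, and bound the Kullback--Leibler divergence by the $\chi^2$ divergence. This gives
\[
B_u(y)\ge\frac1{\sqrt{8y}}\exp\Bigl(-\frac{(y-mu)^2}{mu(1-u)}\Bigr)\qquad(u>0).
\]
In Case II, and for $u=b$ in Case I, we have $|y-mu|\le3\sigma$ and $mu(1-u)\ge mb/4$. So the right side is at least $e^{-36k}/(4\sigma)$. In Case I we also have $t=u/b$ and $y\le20k\le L$, whence $B_u(y)\ge t^yB_b(y)\ge t^LB_b(y)$. Thus in both cases
\[
B_u(y)\ge t^Le^{-36k}/(4\sigma).
\]
By \eqref{eq:zeta}--\eqref{eq:Qbounds} and $|T|\le\sigma$, a sufficiently large absolute $C_0$ gives $Q_u\ge0$ as well as (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:priors}]
We may assume $x_0<x_1$. The denominators in \eqref{eq:stick} are at least $S/2$. So $u_j$ ranges over an interval which satisfies the assumptions of Theorem~\ref{th:poly} for every $m\le n$. Let $Q^{m,j}_{u_j}$ be the resulting distributions.

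We label the $n$ positions in steps $j=1,\dots,J$. If $m$ positions are unlabelled before step $j$, draw $N_j$ from $Q^{m,j}_{u_j}$ and give the label $j$ to $N_j$ of them, chosen uniformly. After step $J$ the remaining positions receive independent uniform labels from $\{J+1,\dots,S\}$. Let $P_U$ be the law of the resulting sequence.

Given the past, any $i\le k$ unlabelled positions are all selected in step $j$ with probability $\E(N_j)_i/(m)_i=u_j^i$, by (a). So within any fixed set of $k$ positions, those still unlabelled receive the label $j$ independently with probability $u_j$. Hence $P_U\in\I_{n,k}(p^U)$.

The probability of a given sequence is a constant times $\prod_jQ^{m_j,j}_{u_j}(N_j)$, where the constant, $m_j$ and $N_j$ depend only on the sequence. By (b) this is a polynomial of degree at most $C_0k$ in each $U_j$. So it has the same integral under $\nu_+^J$ and $\nu_-^J$.

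With binomial laws in place of $Q^{m,j}_{u_j}$ the procedure yields an i.i.d.\ sample. Coupling the two procedures step by step and using (c) proves the last assertion.
\end{proof}

For the upper bound we need an elementary variance inequality.

\begin{lemma}\label{lem:var}
Let $X_1,\dots,X_n$ be i.i.d., and let $h_j$ be a function of $(\one\{X_i=j\})_{i\le n}$. Then $\Var(\sum_jh_j)\le2\sum_j\Var(h_j)$.
\end{lemma}

\begin{proof}
We may assume $0<p_j<1$ for all $j$. Let $e_j$ be the standardized indicator of the symbol $j$, and let $R_{jl}=\E\,e_j(X_1)e_l(X_1)$. Expand $h_j=\sum_{T\subset\{1,\dots,n\}}h_{j,T}\prod_{i\in T}e_j(X_i)$. Then
\[
\Var\Bigl(\sum_jh_j\Bigr)=\sum_{T\ne\emptyset}\sum_{j,l}R_{jl}^{|T|}h_{j,T}h_{l,T}\le\sum_{T\ne\emptyset}\sum_{j,l}|R_{jl}|\,|h_{j,T}|\,|h_{l,T}| .
\]
With $v_j=\sqrt{p_j(1-p_j)}$ we have $|R_{jl}|=p_jp_l/(v_jv_l)$ for $j\ne l$, so $\sum_l|R_{jl}|v_l=2v_j$. By Schur's test the matrix $(|R_{jl}|)$ has norm at most $2$.
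\end{proof}

We also need the classical Fourier series of $|\sin\tau|^{2s}$ and of $\log\sin^2\tau$. They give, for $0<s\le1$ and some $c_s>0$,
\begin{equation}\label{eq:fourier}
\psi_s(\sin^2\tau)=\sum_{l\in\mathbb Z}\gamma_le^{2il\tau},\qquad
\gamma_l=c_s\frac{\Gamma(|l|-s)}{\Gamma(|l|+s+1)}\asymp|l|^{-1-2s}\quad(|l|\ge2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Let $N_j$ and $N_j'$ count the symbol $j$ among the first $m$ and the next $m$ observations. We fix $j$ and drop it from the notation, except in $p_j$. Put $\lambda=mp_j$, and put $z=0$ if $f=\psi_s$. Set
\[
K=C_2L,\qquad W=C_3(\sqrt{Kz}+K),\qquad d=|\lambda-z|/W .
\]
The large integer $C_2$ is chosen in Step 5, and $C_1=4C_2$, so that $k\ge4K$. We have $\sqrt{K\lambda}\le\sqrt{Kz}+\sqrt{KdW}$. By \eqref{eq:mom} we can therefore fix an absolute $C_3\ge2$ such that
\begin{equation}\label{eq:scale}
\max\bigl\{\sqrt{K\lambda},\ \|N-\lambda\|_{2K},\ \|N'-\lambda\|_{2K}\bigr\}\le\frac{W\sqrt{1+d}}{100}.
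\end{equation}
Let $\Lambda=W^2$ if $f=\psi_s$, and $\Lambda=W$ otherwise. In Steps 1--4 the constants $C$ do not depend on $C_2$, while those in $O(\cdot)$ may. Note that $\Lambda=O(L^3\delta)$.

\emph{1. The estimator.} Let $\Pi$ be the best uniform approximation of degree $L$ to $f$ on $I=[0,\infty)\cap[z-8W,z+8W]$. Then
\begin{equation}\label{eq:approx}
\sup_I|\Pi|\le C\Lambda,\qquad\sup_I|\Pi-f|=O(\delta).
\end{equation}
The first bound holds because $\sup_I|\Pi|\le2\sup_I|f|$. For the second there are three cases.
\begin{itemize}
\item If $f=\psi_s$, truncate \eqref{eq:fourier} at $|l|=L$ and rescale. The error is at most $CW^sL^{-2s}$.
\item If $f(x)=|x-z|$ and $z\ge K$, Jackson's theorem gives the error $CW/L=O(\sqrt{z/L})$.
\item If $f(x)=|x-z|$ and $z<K$, write $f(y^2)=y^2+z-2\min\{y^2,z\}$. The minimum is even and $2\sqrt z$-Lipschitz in $y$. Jackson's theorem on $|y|\le3\sqrt W$ gives an even polynomial of degree $2L$ with error $C\sqrt{zW}/L=O(\sqrt{z/L})$.
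\end{itemize}
If $\Pi(x)=\sum_ia_ix^i$, let $A(x)=\sum_ia_im^i(x)_i/(m)_i$, so that $\E A(N)=\Pi(\lambda)$. Let $g(x)=\psi_s(x)-\frac12x^{s-1}\one\{x\ge1\}$ if $f=\psi_s$, and let $g=f$ otherwise. With a standard normal $Z$ put
\[
\chi(x)=\Pr\bigl(|x-z+WZ/\sqrt K|\le3W\bigr).
\]
Our estimator is $Y=\sum_jY_j$, where
\[
Y_j=\chi(N')A(N)+(1-\chi(N'))\,g(N).
\]

\emph{2. The size of $A$.} Expand $A(N)$ in products of the centered indicators of the symbol $j$. Differentiating $\E A(N)=\Pi(mp_j)$ shows that each product of $i$ distinct factors has coefficient $m^i\Pi^{(i)}(\lambda)/(m)_i$. Since $(m)_i\ge(m/e)^i$,
\[
\E A(N)^2=\sum_{i\le L}\frac{m^{2i}\,\Pi^{(i)}(\lambda)^2\,(p_j(1-p_j))^i}{i!\,(m)_i}\le\sum_{i\le L}\Bigl(\frac{\Pi^{(i)}(\lambda)}{i!}\Bigr)^2(eL\lambda)^i .
\]
The interval $I$ contains $z$ and has length at least $8W$. So \eqref{eq:approx} implies $|\Pi|\le\Lambda(C(1+d))^L$ on the complex circle of radius $(1+d)W$ around $\lambda$. By \eqref{eq:scale}, $eL\lambda\le(1+d)W^2$. Cauchy's estimate yields
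\begin{equation}\label{eq:A}
\|A(N)\|_2\le\Lambda(C(2+d))^L .
\end{equation}

\emph{3. A substitute for $\chi$.} Let $\tilde\chi=1$ if $d<1$ and $\tilde\chi=0$ if $d>8$. For $1\le d\le8$ let $\tilde\chi$ be the Taylor polynomial of $\chi$ at $\lambda$ of degree $K-1$. We claim that
\begin{equation}\label{eq:chi}
\|\chi(N')-\tilde\chi(N')\|_2\le(2+d)^{-K/4}.
\end{equation}
Take $Z$ independent of the sample. Since $\|Z\|_{2K}\le\sqrt K$,
\[
\|N'+WZ/\sqrt K-\lambda\|_{2K}\le W\bigl(1+\sqrt{1+d}/100\bigr).
\]
By Markov's inequality, $\E(1-\chi(N'))\le0.51^{2K}$ if $d<1$, and
\[
\E\chi(N')\le\Bigl(\frac{1+\sqrt{1+d}/100}{d-3}\Bigr)^{2K}\le d^{-K}\qquad\text{if }d>8.
\]
As $0\le\chi\le1$, this proves \eqref{eq:chi} in these two cases. The $K$th derivative of the standard normal density has $L^1$ norm at most $\sqrt{K!}$, so $|\chi^{(K)}|\le\sqrt{K!}\,(\sqrt K/W)^K$. For $1\le d\le8$ it follows that $|\chi(x)-\tilde\chi(x)|\le(\sqrt e\,|x-\lambda|/W)^K$, and \eqref{eq:scale} gives \eqref{eq:chi}.

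\emph{4. A substitute for $g$.} For $d<1$ put $\tilde g=g$. For $d\ge1$ we find a polynomial $\tilde g$ of degree at most three with
\begin{equation}\label{eq:g}
\E|g(N)-\tilde g(N)|=O(\delta),\quad\E\tilde g(N)=f(\lambda)+O(\delta+p_j),\quad\Var(\tilde g(N)-wN)\le C .
\end{equation}
If $f(x)=|x-z|$, take $\tilde g(x)=\operatorname{sign}(\lambda-z)(x-z)$. The last two statements are then clear. Moreover, $|g(x)-\tilde g(x)|\le2|x-\lambda|^{2K}(dW)^{1-2K}$, and by \eqref{eq:scale} the mean of this bound is at most $We^{-K}$.

If $f=\psi_s$, then $\lambda\ge W\ge2K$. Take the third order Taylor polynomial of $\psi_s$ at $\lambda$, and subtract half the first order Taylor polynomial of $x^{s-1}$. Then for all $x\ge0$
\[
|g(x)-\tilde g(x)|\le C\lambda^{s-4}(x-\lambda)^4+C\lambda^{s-3}(x-\lambda)^2 .
\]
For $x\ge\lambda/2$ this is Taylor's theorem. For $x<\lambda/2$ the left side is at most $C\lambda^s$ by scaling. The mean of the right side is at most $C\lambda^{s-2}\le CL^{-s}$. The binomial central moments give $\E\tilde g(N)=f(\lambda)-\frac12p_j\lambda^{s-1}+O(\lambda^{s-2})$ and $\Var(\tilde g(N)-wN)\le C\lambda^{2s-2}$. This proves \eqref{eq:g}. In all cases we also have $\|\tilde g(N)\|_2\le C\Lambda(2+d)^2$.

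\emph{5. Conclusion.} The variable $\tilde Y_j=\tilde\chi(N')A(N)+(1-\tilde\chi(N'))\tilde g(N)$ is a polynomial of degree at most $2K\le k/2$ in $(N,N')$, and
\[
Y_j-\tilde Y_j=(\chi-\tilde\chi)(N')\,(A-\tilde g)(N)+(1-\chi(N'))\,(g-\tilde g)(N).
\]
By the Cauchy--Schwarz inequality, \eqref{eq:A} and \eqref{eq:chi}, the first term has $L^1$ norm at most $\Lambda C^L(2+d)^{L-K/4}$. Fix $C_2$ so large that this is at most $\Lambda e^{-L}$. Then $\E|Y_j-\tilde Y_j|=O(\delta_j)$.

The first two joint moments of the $\tilde Y_j$ and $N_j$ are those of the i.i.d.\ case, in which $N$ and $N'$ are independent. By \eqref{eq:chi}, $\|\tilde\chi(N')\|_2\le2$. Also $\tilde\chi=0$ unless $\lambda\in I$, and $\tilde\chi=1$ unless $d\ge1$. So \eqref{eq:approx} and \eqref{eq:g} give
\[
\E\tilde Y_j=f_j(mp_j)+O(\delta_j+p_j).
\]
Next, $\Var(\tilde Y_j-w_jN_j)\le C^L\delta_j^2$. For $d>8$ this follows from \eqref{eq:g} and $\delta\ge1/L$. For $d\le8$ it follows from \eqref{eq:A}, the bound on $\|\tilde g(N)\|_2$ and $w^2\lambda\le C\Lambda^2$. Apply Lemma~\ref{lem:var} to $\sum_j(\tilde Y_j-w_jN_j)$ and note that $\Var(\sum_jw_jN_j)=m\Var(w_{X_1})$. This proves \eqref{eq:upper}.
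\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:phi} and \ref{th:l1}]
We prove the two theorems together.

\begin{center}\underline{The upper bounds}\end{center}
Let $\lambda_j=mp_j$ and $L=\lfloor c\kappa\rfloor$. Here $c$ is so small that, for large $S$, we have $L\le\min\{m,k/C_1\}$ and $LC^L\le\sqrt S$ with the constant $C$ of \eqref{eq:upper}. Suppose first that $L\ge2$.

We have $V_q(p)=m^{-1}\sum_j|\lambda_j-mq_j|$. With $z_j=mq_j$,
\[
\sum_j\delta_j\le\sqrt{mS/L}+S/L,\qquad\sum_j\delta_j^2\le m+2S/L^2,\qquad|w_j|\le1 .
\]
Since $S\le CmL$, the right side of \eqref{eq:upper} is at most $C\sqrt{mS/L}$. Division by $m$ gives the bound of Theorem~\ref{th:l1}.

Up to a known constant, $D_s(p)=S^{s-1}m^{-s}\sum_j\psi_s(\lambda_j)$. The first two terms in \eqref{eq:upper} are at most $CSL^{-s}$. For $s<1$, using Jensen's inequality when $s\ge1/2$,
\[
m\Var(w_{X_1})\le C\sum_{\lambda_j\ge1}\lambda_j^{2s-1}\le CS\bigl(1+(m/S)^{2s-1}\bigr).
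\]
For $s=1$ we have $w_j=1+\log m+\log p_j$ unless $\lambda_j<1$, so
\[
m\Var(w_{X_1})\le2m\sum_jp_j\log^2p_j+2\sum_{\lambda_j<1}\lambda_j(1+\log\lambda_j)^2\le Cm\log^2S+CS .
\]
Multiplying \eqref{eq:upper} by $S^{s-1}m^{-s}$ gives the bounds of Theorem~\ref{th:phi}.

If $L<2$, then $\kappa$ is bounded and plug-in estimators suffice. Pairwise independence gives $\E\|\hat p-p\|_1\le\sqrt{S/n}$. It also gives
\[
\E\bigl|\psi_s(N_j)-\psi_s(\lambda_j)-w_j(N_j-\lambda_j)\bigr|\le C .
\]
Indeed, the expression inside is at most $C\lambda_j^{s-2}(N_j-\lambda_j)^2$ if $\lambda_j\ge1$, and at most $C(1+N_j^2)$ otherwise. So $\sum_j\psi_s(N_j)$ has error at most $CS+\sqrt{m\Var(w_{X_1})}$, and we conclude as before.

\begin{center}\underline{The lower bounds}\end{center}
\emph{1. The parametric terms.} Put mass $t$ on the first symbol and spread the rest evenly. Compare $t=1/2$ with $t=1/2+1/(4\sqrt n)$. The laws of the i.i.d.\ samples have bounded Kullback--Leibler divergence. For large $S$ the values of $D_s$ differ by at least $c/\sqrt n$ if $s<1$, and by at least $c\log S/\sqrt n$ if $s=1$. Le Cam's two point method gives the second terms in Theorem~\ref{th:phi}. For $s=1$ and $n>S^2$ the second term dominates, so we may assume $n\le S^2$ when $s=1$.

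Up to a constant, each remaining functional has the form $F(p)=S^{-1}\sum_jf(Sp_j)$. For $D_s$ let $f=\psi_s$ and $\alpha=0$. For $V_{\bar p}$ let $f(x)=|x-1|$, $\alpha=1$ and $s=1/2$. We must show $\mathcal R_{n,k}(F)\ge c(S/(n\kappa))^s$.

\emph{2. The priors.} Set
\[
k'=\min\{k,\lceil2\log S\rceil\},\qquad r=C_0k',\qquad\theta=c_1\sqrt{Sk'/n},
\]
with a small constant $c_1$. Then $\kappa\le k'\le3\kappa$ and $\theta\le c_1k'$. Let $\mathcal J$ be the Jackson kernel, that is, the probability density on $[-\pi,\pi]$ proportional to $(\sin(r\tau/2)/\sin(\tau/2))^4$. It is a trigonometric polynomial of degree $2r-2$ with $\int\tau^2\mathcal J\le C/r^2$. Its coefficients $\widehat{\mathcal J}(l)=\int\cos(l\tau)\mathcal J(\tau)\,d\tau$ are nonnegative, and they are at least $c$ for $|l|\le r/2$.

Let $\tau$ have density $\mathcal J(\tau)(1\pm\cos4r\tau)$, and let $\nu_\pm$ be the law of
\[
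U_1=(\alpha+\theta\sin\tau)^2 .
\]
Trigonometric polynomials of degree at most $2r$ have the same mean under both densities. So $\nu_+$ and $\nu_-$ have the same first $r$ moments. Their mean is $\mu\le1+C\theta^2/r^2\le2$. The variable $\sqrt{U_1}$ ranges over an interval of length at most $2\theta$, and $U_1\le C\log^2S$. Hence Theorem~\ref{th:priors} applies with $k'$ in place of $k$, if $c_1$ is small and $S$ is large.

By \eqref{eq:fourier},
\[
\E_+\psi_s(\sin^2\tau)-\E_-\psi_s(\sin^2\tau)=2\sum_l\gamma_l\widehat{\mathcal J}(2l-4r)\ge cr^{-2s}.
\]
If $\alpha=0$, then $f(U_1)$ equals $\theta^{2s}\psi_s(\sin^2\tau)$ plus a multiple of $U_1$. If $\alpha=1$, then $f(U_1)$ differs from $2\theta|\sin\tau|=-\frac\theta2\psi_{1/2}(\sin^2\tau)$ by at most $\theta^2\tau^2$, whose mean is at most $C\theta^2/r^2$. For small $c_1$ we obtain in both cases
\begin{equation}\label{eq:gap}
|\E_+f(U_1)-\E_-f(U_1)|\ge c(\theta/r)^{2s}.
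\end{equation}

\emph{3. Concentration of the functional.} Let $U\sim\nu_\pm^J$, and let $\widetilde O$ hide powers of $\log S$. In all cases
\[
U_1=\widetilde O(1),\qquad|f(U_1)|=\widetilde O(\theta^{2s}),\qquad v:=\Var(U_1)=\widetilde O(\theta^{4s}).
\]
For $s=1$ this uses $n\le S^2$. Put
\[
M_j=\prod_{i\le j}\Bigl(1-\frac{U_i-\mu}{S-i\mu}\Bigr),\qquad\rho=\frac{S-J\mu}{S-J}\in[1/2,2].
\]
By \eqref{eq:stick}, $Sp^U_j=U_jM_{j-1}$ for $j\le J$, and $Sp_j^U=\rho M_J$ for $j>J$. We have $\E M_j=1$ and $\Var(M_j)\le(1+4v/S^2)^J-1\le2v/S$. Each of our functions $f$ satisfies
\[
|f(xM)-f(x)|\le C(x+|f(x)|)\bigl(|M-1|+|M-1|^2\bigr)\qquad(x,M\ge0).
\]
Let $F_\pm=(J/S)\,\E_\pm f(U_1)+(1-J/S)f(\rho)$. The last bounds and the independence of the $U_j$ give
\begin{equation}\label{eq:conc}
\E_\pm|F(p^U)-F_\pm|=\widetilde O\bigl(\theta^{2s}/\sqrt S\bigr).
\end{equation}
By \eqref{eq:gap}, $\Delta:=|F_+-F_-|\ge c(\theta/r)^{2s}$. Since $r\le C\log S$, the quantity in \eqref{eq:conc} is at most $\Delta/8$ for large $S$, uniformly in $n$ and $k$.

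\emph{4. Conclusion.} If $k'=k$, draw the sample from the law $P_U$ of Theorem~\ref{th:priors}. Its marginal law is then the same under both priors. If $k'<k$, draw an i.i.d.\ sample from $p^U$. The two marginal laws are then within total variation distance $2Se^{-k'}\le2/S$. In either case the sample is $k$-wise independent given $U$, and every estimator satisfies
\[
\E_+|\widehat F-F_+|+\E_-|\widehat F-F_-|\ge\Delta/2 .
\]
Together with \eqref{eq:conc} this gives $\mathcal R_{n,k}(F)\ge\Delta/8\ge c(S/(n\kappa))^s$.
\end{proof}

\end{document}
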